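\documentclass{article}
\usepackage[vmargin=1.18in,hmargin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\EE}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\PP}[1]{\mathrm{Pr}\left\{#1\right\}}
\newcommand{\One}[1]{\mathbf{1}\left\{#1\right\}}
\newcommand{\nulls}{\mathcal{H}^0}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\fdr}{\mathrm{FDR}}
\newcommand{\fdp}{\mathrm{FDP}}
\newcommand{\bhc}{\mathrm{BH}_{\mathrm{conf}}}
\newcommand{\Hn}{\mathsf{H}}

\title{The Price of Local Dependence in False Discovery Rate Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study control of the false discovery rate (FDR) for a batch of $m$ $p$-values, each of which may depend arbitrarily on up to $\Delta$ others. Existing procedures with finite-sample guarantees pay a multiplicative price relative to the Benjamini--Hochberg (BH) procedure: a factor of about $\log m$, or a factor of $\Delta+1$ when discoveries cluster. We show that the price is in fact additive, and we determine its order. Building on the ``conflict sets'' of online testing, we give a randomized step-up procedure that controls the FDR in finite samples and whose $r$-th critical value is always at least $\alpha(r-8\sqrt{\Delta r})/m$. It needs only the number $\Delta$, and it allows positive dependence outside the conflict sets. We also prove that no valid procedure can guarantee a loss of smaller order than $\sqrt{\Delta r}$ ranks, even if it knows the dependency graph. We apply the procedure to block dependence, pairwise comparisons and hidden Markov models.
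\end{abstract}

\section{Introduction}
\label{sec:intro}

Large testing problems are often assembled from overlapping pieces. Neighboring genetic markers are inherited together, adjacent windows of a time series reuse observations, and pairwise comparisons share groups. The analyst can usually say which tests do not interact, but knows little about those that do. The classical theory of the \emph{false discovery rate} (FDR) makes no use of this knowledge. The procedure of \citet{BH95} is valid under independence or positive dependence, and otherwise \citet{BY01} divide its level by roughly the logarithm of the number of tests.

\citet{NF25} recently gave procedures with finite-sample guarantees under a known dependency graph. These match BH when no two BH discoveries are neighbors. Signals, however, tend to be local for the same reasons that noise is, and a cluster of neighboring discoveries may earn these procedures no more credit than a single discovery. To our knowledge it has remained open whether any procedure with a finite-sample guarantee can keep pace with BH however the signals are arranged, and how much must be given up.

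We answer both questions by transporting an idea from online testing. \citet{ZRJ18} attach to each test a \emph{conflict set} of tests that may interact with it adversarially, and they choose its level after ``hallucinating'' the worst outcomes for that set. A batch presents a new obstacle. All hypotheses share one data-dependent threshold, and a few conflicting $p$-values can move this threshold by orders of magnitude. Our remedy is to withhold credit for a \emph{random} number of discoveries. The best and worst hallucinations then usually give nearly the same threshold, and the withheld credit pays for the occasions on which they do not.

If conflict sets have size at most $\Delta$, the resulting procedure, $\bhc$, controls the FDR at level $\alpha$. It is a step-up rule whose $r$-th critical value always lies between
\begin{equation}
\label{eqn:headline}
\frac{\alpha}{m}\max\left\{r-8\sqrt{\Delta r},\ \frac{r}{4(1+\log 5\Delta)}\right\}
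\quad\text{and}\quad \frac{\alpha r}{m}.
\end{equation}
Thus the cost of local dependence vanishes once the number of discoveries is large compared with $\Delta$. We prove that both the loss $\sqrt{\Delta r}$ at large ranks and the factor $\log\Delta$ at small ranks are unavoidable, up to absolute constants.

\paragraph{Organization.} After fixing the problem and reviewing earlier work, we introduce the procedure in Section~\ref{sec:conflict}. Sections~\ref{sec:block}, \ref{sec:pairs} and \ref{sec:markov} identify the conflict sets in three settings. Section~\ref{sec:guarantees} contains the FDR guarantees and the matching lower bounds, and Section~\ref{sec:discussion} lists what remains open. Proofs are collected in the Appendix.

\subsection{Technical preliminaries}

We observe $p$-values $P_1,\dots,P_m$ and fix a level $\alpha\in(0,1)$. Let $\nulls$ index the true nulls. Null $p$-values are always assumed \emph{super-uniform}: $\PP{P_i\le u}\le u$ for $i\in\nulls$ and $u\in[0,1]$. For a procedure with rejection set $\cR$,
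\[
\fdr=\EE{\fdp},\qquad \fdp=\frac{|\cR\cap\nulls|}{|\cR|\vee1},
\]
where the expectation includes any randomization used by the procedure.

It is convenient to measure $p$-values in units of ranks. We write
\[
Q_j=mP_j/\alpha,\qquad N(x)=\#\{j:Q_j\le x\}.
\]
Given a non-decreasing sequence $\beta\ge0$ of \emph{critical ranks}, the \emph{step-up rule} finds the largest $r\in[m]$ with $N(\beta(r))\ge r$ and rejects the $r$ hypotheses with $Q_j\le\beta(r)$. If there is no such $r$, it rejects nothing. Increasing $\beta$ can only enlarge the rejection set. BH has $\beta(r)=r$, and the Benjamini--Yekutieli (BY) procedure has $\beta(r)=r/\Hn_m$, where $\Hn_m=\sum_{j\le m}1/j$.

\subsection{Problem formulation and contribution}

Fix an integer $\Delta\ge1$. We suppose that each $i\in\nulls$ has a \emph{conflict set} $\X^i\subseteq[m]\setminus\{i\}$ with $|\X^i|\le\Delta$, and we call
\[
P^{-\X^i}=(P_j:j\notin\X^i\cup\{i\})
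\]
its \emph{non-conflicting} $p$-values. Nothing is assumed about the $p$-values in $\X^i$. Of the others we require that, for every $i\in\nulls$ and every measurable coordinate-wise increasing set $D$,
\begin{equation}
\label{eqn:cond}
u\mapsto\PP{P^{-\X^i}\in D\ \middle|\ P_i=u}\text{ is non-decreasing on the support of }P_i,
\end{equation}
for some version of the conditional law. This holds in particular if $P_i\perp P^{-\X^i}$, and hence under any dependency graph of maximum degree $\Delta$. With empty conflict sets it is the positive regression dependence of \citet{BY01}. In graphical form it is the partial positive regression dependence of \citet{NF25}.

Our goal is to find the largest $\beta$ for which some procedure controls the FDR under \eqref{eqn:cond} and always makes the rejections of the step-up rule with critical ranks $\beta$. This is a requirement on every data set, so it places no restriction on the number, strength or location of the signals.

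Two natural attempts fail. The first replaces the $p$-values in $\X^i$ by ones before computing the BH threshold for hypothesis $i$. Different hypotheses then disagree about the number of discoveries, and \citet{NF25} show that the FDR can exceed $\alpha$. The second keeps a common threshold and subtracts a fixed margin, as in $\beta(r)=(r-\Delta)_+$. No margin of lower order than $r$ works at all levels, even when $\Delta=1$.

\begin{proposition}
\label{prop:fixed}
Let $\beta\ge0$ be any fixed non-decreasing sequence with $\beta(r)/r\to1$. For every $\epsilon>0$ there are $m$, $\alpha$ and $p$-values that are independent across disjoint pairs, for which the step-up rule with critical ranks $\beta$ has $\fdr\ge(2-\epsilon)\alpha$.
\end{proposition}

The reason is that the non-nulls can be placed one $p$-value short of a fixed boundary, where a single neighbor triggers a large jump in the threshold. This suggests drawing the boundary at random.

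\subsection{Related work}

The closest work is that of \citet{NF25}. They prove FDR control for every procedure that is self-consistent, monotone and blind to the neighbors of each hypothesis. This class includes their IndBH procedure and its refinements, which have since been applied to changepoint detection \citep{DW26}. Section~\ref{sec:block} shows that the whole class loses a factor $\Delta+1$ on clustered signals. They also bound the worst-case FDR of BH on a graph, and report that the implied correction to the level is too conservative.

Other finite-sample results need more structure or give up more power. Block dependence has been treated under positive or martingale dependence within blocks \citep{HJ15,GS20}, and conditional calibration \citep{FL22} uses knowledge of conditional distributions. Under arbitrary dependence, BY can be improved by randomization \citep{XR23} or closure \citep{Xu25}, but the harmonic factor cannot be removed in general \citep{Hom83,GR08}. Guarantees for BH under weak dependence are asymptotic \citep{STS04,Far07}, and BH can fail even for Gaussian statistics \citep{Dob26,Lei26}.

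We borrow several tools. Conflict sets and hallucinated outcomes come from \citet{ZRJ18}, who consider only online testing. Bounding the contribution of each null separately follows the super-uniformity lemmas of \citet{BR08} and \citet{RBWJ19}. The sensitivity of BH to changes in a few $p$-values is studied by \citet{CSS25}. Stabilizing a threshold crossing by adding noise is familiar from the sparse vector technique and from private multiple testing \citep{DR14,DSZ18}.

\section{Conflict sets and a random margin}
\label{sec:conflict}

BH can be described as choosing the largest $x$ at which the estimate $\alpha x/N(x)$ of the FDP is at most $\alpha$. We use the pessimistic estimate
\[
\widehat{\fdp}(x)=\frac{\alpha x}{(N(x)-S(x))_+},
\]
in which a \emph{margin} of $S(x)$ discoveries is hallucinated to be absent. Writing $g(x)=x+S(x)$, the requirement $\widehat\fdp(x)\le\alpha$ becomes $N(x)\ge g(x)$.

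A rough calculation suggests the size of the margin. If $S(x)$ is uniform on a window of width $w$, then a conflict set changes the decision at $x$ with probability at most $\Delta/w$. A margin of order $w$ lowers the FDP by a relative amount of order $w/x$. The two effects balance at $w\approx\sqrt{\Delta x}$.

\subsection{The $\bhc$ algorithm}

Let $\kappa=4(1+\log5\Delta)$, so that $\kappa>10$, and define the continuous increasing function
\[
h(x)=\min\left\{\kappa x,\ x+4\sqrt{\Delta(x\vee\Delta)}\right\},\qquad x>0.
\]
Note that $h(x)\ge x$, and that $h(x)=x+4\sqrt{\Delta x}$ for $x\ge\Delta$. For $l\ge0$ set
\[
a_l=4^l\Delta,\qquad B_l=(a_l,a_{l+1}],\qquad w_l=2^{l+2}\Delta .
\]

\begin{center}
\fbox{\begin{minipage}{0.93\linewidth}
\textbf{Algorithm 1: the $\bhc$ procedure}

\smallskip
\textbf{input:} $p$-values $P_1,\dots,P_m$, FDR level $\alpha$, bound $\Delta$ on the size of the conflict sets
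\begin{enumerate}
\item Draw $U_0,U_1,\dots$ i.i.d.\ uniform on $[0,1]$, independently of the data.
\item Set $g(x)=h(x)$ for $x\le\Delta$, and $g(x)=h(x)+w_lU_l$ for $x\in B_l$.
\item Let $\hat x$ be the largest $x>0$ with $N(x)\ge g(x)$, and reject $\cR=\{j:Q_j\le\hat x\}$. If there is no such $x$, reject nothing.
\end{enumerate}
\end{minipage}}
\end{center}

The maximum is attained, because $N-g$ is upper semicontinuous on each bin, each bin contains its right endpoint, and $\hat x\le m$. Only $O(\log m)$ of the uniforms are used, and the algorithm never looks at the conflict sets. It can be run by a single sort, as the next result shows.

\begin{proposition}
\label{prop:ranks}
$\bhc$ is the step-up rule with critical ranks $\beta_U(r)=\max\{x:g(x)\le r\}$. For every realization of $U$ and every $r\ge1$,
\[
\max\left\{r-8\sqrt{\Delta r},\ r/\kappa\right\}\le\beta_U(r)\le r .
\]
\end{proposition}

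In particular, if BH at level $(1-\delta)\alpha$ makes at least $64\Delta/\delta^2$ discoveries, then $\bhc$ makes all of them, whatever the outcome of the randomization.

\subsection{Hallucinated counts}
\label{sec:halluc}

The analysis compares the true count $N$ with two hallucinated counts. Fix an index $i$ and let
\[
N^-(x)=1+\#\{j\notin\X^i\cup\{i\}:Q_j\le x\},\qquad N^+(x)=N^-(x)+|\X^i| .
\]
Both count hypothesis $i$. The first counts none of its conflict set, and the second counts all of it. Let $\cA^\pm=\{x>0:N^\pm(x)\ge g(x)\}$ and $x^-=\max\cA^-$. Since $g(1/\kappa)\le1$, we have $x^-\ge1/\kappa$. Define
\[
W(q)=\sup\left\{\frac1{1\vee h(x)}:x\in\cA^+,\ x\ge q\vee x^-\right\},\qquad\sup\emptyset=0 .
\]
These objects depend only on $P^{-\X^i}$ and $U$. We bound $W$ by means of the deterministic function
\begin{equation}
\label{eqn:G}
G(q,x)=\frac{\One{q\le x\vee\Delta}}{1\vee h(q\vee x)}
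+\sum_{l\ge0}\frac{\Delta}{w_l}\cdot\frac{\One{q\vee x\le a_{l+1}}}{h(q\vee a_l)} .
\end{equation}

\begin{lemma}
\label{lem:envelope}
The following hold for $\bhc$.
\begin{enumerate}
\item[(a)] $\One{i\in\cR}/(|\cR|\vee1)\le W(Q_i)$. Moreover, $W$ is non-increasing and $W(q)\le\One{q\le m}/(1\vee q)$.
\item[(b)] For each fixed value of $P^{-\X^i}$ and each $q>0$, we have $\mathbb E_U[W(q)]\le\mathbb E_U[G(q,x^-)]$.
\end{enumerate}
\end{lemma}

The first term of \eqref{eqn:G} covers the pessimistic hallucination. The $l$-th summand covers the chance that the conflict set changes the decision in bin $B_l$. Because the bins have independent margins, that summand is charged only when the pessimistic threshold lies in or below $B_l$. This is exactly when the relative margin is large enough to pay for it.

\section{Example 1: Block dependence with clustered signals}
\label{sec:block}

Suppose that the hypotheses are split into blocks of size $b=\Delta+1$, with independence between blocks and arbitrary dependence within them. Taking $\X^i$ to be the rest of the block of $i$ gives \eqref{eqn:cond}.

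\citet{NF25} call a procedure \emph{self-consistent} if $i\in\cR$ implies $Q_i\le|\cR|$. They call it \emph{neighbor-blind} if the decision on $i$ is unchanged when the $p$-values in $\X^i$ are set to one. IndBH and its refinements have both properties.

\begin{proposition}
\label{prop:blind}
Suppose that every hypothesis in $K$ of the blocks has $Q_j=x$, and that all other $p$-values equal one. If $x>K$, then a self-consistent, neighbor-blind procedure rejects nothing.
\end{proposition}

On the same data, BH rejects all $Kb$ hypotheses whenever $x\le Kb$, and $\bhc$ does so whenever $x\le Kb(1-8/\sqrt K)$. For example, take $m=10^6$, $b=10$ and $K=10^4$. Relative to BH, the largest detectable $p$-value is $0.07$ for BY, at most $0.10$ for the procedures in Proposition~\ref{prop:blind}, and at least $0.92$ for $\bhc$.

When discoveries are few or isolated, IndBH can be the better choice. The FDP of a union is at most the sum of the FDPs, so one may split $\alpha$ between the two procedures and report the union.

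\section{Example 2: All pairwise comparisons}
\label{sec:pairs}

Consider $k\ge3$ independent samples and all $m=k(k-1)/2$ comparisons between them, each made with any valid two-sample test. A comparison is independent of the collection of comparisons that involve neither of its samples, so \eqref{eqn:cond} holds with $\Delta=2(k-2)$. No assumption of normality, balance or equal variance is involved.

Condition \eqref{eqn:cond} also covers two-sided $t$-tests for normal samples with a pooled variance estimate on $\nu$ degrees of freedom. Given that a null statistic has absolute value $t$, the variance estimate is a multiple of $\chi^2_{\nu+1}/(\nu+t^2)$ and is independent of the non-conflicting mean differences. The non-conflicting absolute statistics therefore increase stochastically with $t$.

At ranks $r\ge\epsilon m$, the relative loss of $\bhc$ is at most $16/\sqrt{\epsilon k}$. By contrast, IndBH relies on sets of disjoint pairs, so its threshold never exceeds $\alpha/(k-1)$. Whether unmodified BH is valid for normal pairwise comparisons is a separate question, raised by \citet{BY01} and studied asymptotically by \citet{LLS17}, which we do not address.

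\section{Example 3: Hidden Markov models}
\label{sec:markov}

Dependence often decays with distance without ever vanishing. To allow for this, we may replace \eqref{eqn:cond} by the requirement that, for each $i\in\nulls$, there is a fixed law $\nu_i$ with
\begin{equation}
\label{eqn:approx}
d_{\mathrm{TV}}\left(\mathrm{Law}(P^{-\X^i}\mid P_i),\ \nu_i\right)\le\eta\quad\text{almost surely.}
\end{equation}

Let $(Z_j)$ be a stationary reversible Markov chain whose $L$-step transition laws are all within total variation $d(L)$ of stationarity. Suppose that the $p$-values are independent given the chain, and that the conditional law of $P_j$ depends only on $j$ and $Z_j$. Take $\X^i=\{j:0<|j-i|\le L\}$. Given $(Z_i,P_i)$, the states $Z_{i-L-1}$ and $Z_{i+L+1}$ are independent, each is within $d(L+1)$ of stationarity, and they determine the law of $P^{-\X^i}$. Hence \eqref{eqn:approx} holds with $\Delta=2L$ and $\eta=2d(L+1)$.

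Theorem~\ref{thm:approx} below asks only that $\eta\log m$ be small. When $d$ decays geometrically, it suffices to take $L$ of the order of the mixing time multiplied by $\log\log m$.

\section{FDR control and optimality of the margin}
\label{sec:guarantees}

\subsection{FDR control}

The constants in Algorithm 1 are chosen to make the following inequality true. It plays the part of a super-uniformity lemma.

\begin{lemma}
\label{lem:budget}
If $X:(0,\infty)\to(0,\infty)$ is non-increasing, then $\int_0^\infty G(q,X(q))\,dq\le1$.
\end{lemma}

Constant functions $X$ correspond to independence outside the conflict set, and general ones to positive dependence. Together with Lemma~\ref{lem:envelope}, this gives our guarantees.

\begin{theorem}
\label{thm:fdr}
Under condition \eqref{eqn:cond}, $\bhc$ satisfies $\fdr\le\alpha|\nulls|/m$.
\end{theorem}

\begin{theorem}
\label{thm:approx}
Under condition \eqref{eqn:approx}, $\bhc$ satisfies $\fdr\le\left(1+\eta(1+\log m)\right)\alpha|\nulls|/m$.
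\end{theorem}

\subsection{Lower bounds}

The lower bounds hold already under block dependence. Split $[m]$ into consecutive blocks of size $b=\Delta+1$, the last of which may be smaller. Call a procedure \emph{valid} if its FDR is at most $\alpha$ for every set $\nulls$ and every distribution with independent blocks and super-uniform nulls. A valid procedure may be randomized, may use the blocks, and need not be a thresholding rule.

\begin{theorem}
\label{thm:lower}
Let $\Delta\ge1$ and $\alpha\le1/2$.
\begin{enumerate}
\item[(a)] Let $c=10^{-4}$ and $\beta_0(r)=(r-c\sqrt{\Delta r})_+$. For every $r_0\ge1$ there is $m_1=m_1(\Delta,r_0)$ such that, when $m\ge m_1$, no valid procedure has the following property: on every data set on which the step-up rule with critical ranks $\beta_0$ makes $r\ge r_0$ rejections, the procedure makes all of them with probability at least $1-c\sqrt{\Delta/r}$.
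\item[(b)] If $m\ge2b$, then no valid procedure makes a rejection on every data set that satisfies $N(3r/\Hn_b)\ge r$ for some $r\in[b]$.
\end{enumerate}
\end{theorem}

Part (a) shows that the loss $\sqrt{\Delta r}$ in \eqref{eqn:headline} is necessary. It remains necessary if we ask for the guarantee only at arbitrarily large ranks and allow it to fail occasionally. Part (b) is the classical construction of \citet{Hom83} and \citet{GR08} placed inside each block, and it shows that the factor $\log\Delta$ is necessary at small ranks.

\section{Discussion}
\label{sec:discussion}

We have shown that arbitrary dependence on $\Delta$ neighbors costs a number of ranks of order $\sqrt{\Delta r}$, and that one graph-free procedure attains this order at all large ranks simultaneously. Conflict sets enter only through the proof, where they reduce an unknown joint distribution to two hallucinated counts.

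Some questions remain. Our upper and lower constants are far apart, and with the present ones $\bhc$ is attractive only when there are many discoveries per unit of $\Delta$. Proposition~\ref{prop:fixed} rules out fixed critical ranks, but not deterministic procedures of other forms or with margins that depend on $\alpha$. It would also be useful to replace the maximum size of the conflict sets by an average, and to adapt to the proportion of nulls.

\appendix
\section{Deferred proofs}

\subsection{Proof of Proposition~\ref{prop:fixed}}

Assume $\epsilon<1$. Choose $r_1$ with $\beta(r_1)/r_1>1-\epsilon/4$. Then choose $r_2>r_1$ with $\beta(r_2)>\beta(r_2-1)$ and $(\beta(r_2)-\beta(r_1))/r_2>1-\epsilon/4$. Let $m$ be even. Fix $r_1-1$ non-nulls at $Q=\beta(r_1)$ and $r_2-r_1-1$ non-nulls at $Q=\beta(r_2)$, using as few pairs as possible. All unspecified $p$-values equal one.

At least $(m-r_2)/2$ pairs remain, and they are null and independent. With probability $2\alpha\beta(r_1)/m$, one uniformly chosen member of such a pair has $Q=\beta(r_1)$. With probability $\alpha(\beta(r_2)-\beta(r_1))/m$, both members have $Q=\beta(r_2)$. These $p$-values are super-uniform, and the probabilities of all these events sum to at most $\alpha\beta(r_2)$.

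Take $\alpha$ small enough that a $p$-value of one is never rejected, and suppose that exactly one event occurs. If it is of the first kind, the rule makes $r_1$ rejections and $\fdp=1/r_1$. If it is of the second kind, the rule makes $r_2$ rejections and $\fdp=2/r_2$. Therefore
\[
\fdr\ge\alpha\,(1-\alpha\beta(r_2))\,\frac{m-r_2}{m}\left(\frac{\beta(r_1)}{r_1}+\frac{\beta(r_2)-\beta(r_1)}{r_2}\right).
\]
The claim follows by taking $m$ large and then $\alpha$ small.

\subsection{Proof of Proposition~\ref{prop:ranks}}

The maximum defining $\beta_U(r)$ exists, since $g(1/\kappa)\le1$, $g(x)\ge x$, and $g$ is continuous on each bin. If $N(\beta_U(r))\ge r$, then $N\ge g$ at the point $\beta_U(r)$. Conversely, if $N(x)\ge g(x)$, then $r=N(x)$ satisfies $x\le\beta_U(r)$, and so $N(\beta_U(r))\ge r$. Thus $\hat x=\beta_U(r)$ for the largest $r$ with $N(\beta_U(r))\ge r$, as claimed.

For $x\in B_l$ we have $w_l=4\sqrt{\Delta a_l}\le4\sqrt{\Delta x}$, so $g(x)\le x+8\sqrt{\Delta x}\le\kappa x$. Hence, for all $x>0$,
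\[
x\le g(x)\le\min\left\{\kappa x,\ x+8\sqrt{\Delta(x\vee\Delta)}\right\}.
\]
This gives $r/\kappa\le\beta_U(r)\le r$. If $x=r-8\sqrt{\Delta r}$ is positive, then $x\vee\Delta\le r$, so $g(x)\le r$ and $\beta_U(r)\ge x$.

\subsection{Proof of Lemma~\ref{lem:envelope}}

\paragraph{Part (a).} Suppose that $i\in\cR$, so that $Q_i\le\hat x$. Since $N\le N^+$, we have $\hat x\in\cA^+$. For $x>\hat x$ we have $N^-(x)\le N(x)<g(x)$, and so $x^-\le\hat x$. Finally, $|\cR|=N(\hat x)\ge1\vee h(\hat x)$. Therefore $1/|\cR|\le W(Q_i)$.

The function $W$ is non-increasing by definition. The last bound follows from $h(x)\ge x$ and $N^+\le m$, which also imply $\cA^+\subseteq(0,m]$.

\paragraph{Part (b).} If $q\le x^-\vee\Delta$, then $W(q)\le1/(1\vee h(q\vee x^-))$, because $h$ is increasing. This is the first term of $G(q,x^-)$.

Now suppose that $q>x^-\vee\Delta$. Any $x\in\cA^+$ with $x\ge q$ lies in some bin $B_l$, and it satisfies $h(x)\ge h(q\vee a_l)$. For this $l$ we have $q\le a_{l+1}$, and both of the following events occur:
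\[
E_l=\{x^-\le a_{l+1}\},\qquad F_l=\{B_l\cap[q,\infty)\text{ meets }\cA^+\text{ but not }\cA^-\}.
\]
In all cases, then,
\[
W(q)\le\frac{\One{q\le x^-\vee\Delta}}{1\vee h(q\vee x^-)}+\sum_{l:\,q\le a_{l+1}}\frac{\One{E_l\cap F_l}}{h(q\vee a_l)} .
\]

With $P^{-\X^i}$ fixed, $E_l$ says that $\cA^-$ misses every bin above $B_l$, so it depends only on $(U_k)_{k>l}$. The event $F_l$ depends only on $U_l$. Let $M$ be the supremum of $N^--h$ over $B_l\cap[q,\infty)$, which does not depend on $U$. On $F_l$ we have $M\le w_lU_l\le M+\Delta$. Consequently
\[
\PP{E_l\cap F_l}=\PP{E_l}\PP{F_l}\le\PP{E_l}\,\Delta/w_l .
\]
Taking expectations over $U$ in the bound on $W(q)$ proves the claim.

\subsection{Proof of Lemma~\ref{lem:budget}}

Let $x^*=\sup\{q:q\le X(q)\}$, which lies in $(0,\infty)$. By monotonicity, $X(q)\ge x^*$ for $q<x^*$, and $X(q)<q$ for $q>x^*$. In particular $q\vee X(q)\ge x^*$ for $q\ne x^*$. The $l$-th summand of $G(q,X(q))$ therefore integrates to zero unless $a_{l+1}\ge x^*$.

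In any case, the integral of this summand is at most
\[
d_l=\frac{\Delta}{w_l}\left(\frac{a_l}{h(a_l)}+\int_{a_l}^{a_{l+1}}\frac{dq}{h(q)}\right).
\]
Put $z=2^l/(2^l+4)$. Then $a_l/h(a_l)=z$, and the substitution $q=\Delta y^2$ shows that the integral equals $\int_{2^l}^{2^{l+1}}2\,dy/(y+4)=2\log(1+z)\le2z$. Hence
\begin{equation}
\label{eqn:dl}
d_l\le\frac{3}{4(2^l+4)}\le\frac2{2^l+2}-\frac2{2^{l+1}+2}.
\end{equation}
With $v=2^l\ge1$, the second inequality rearranges to $v^2+7v-6\ge0$.

First suppose that $x^*\in B_L$ for some $L\ge0$. The first term of $G(q,X(q))$ vanishes for $q>x^*$ and is at most $1/h(x^*)$ for $q<x^*$. Since $x/h(x)$ increases on $[\Delta,\infty)$, this term integrates to at most $a_{L+1}/h(a_{L+1})=2^L/(2^L+2)$. By \eqref{eqn:dl}, the remaining terms contribute at most $\sum_{l\ge L}d_l\le2/(2^L+2)$. The total is at most one.

Next suppose that $x^*\le\Delta$. The first term now vanishes for $q>\Delta$. On $(0,\Delta]$ we have $h(q)=\min\{\kappa q,q+4\Delta\}$, so this term integrates to at most
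\[
\int_0^\Delta\frac{dq}{q+4\Delta}+\int_0^{5\Delta/\kappa}\frac{dq}{1\vee\kappa q}=\log\frac54+\frac{1+\log5\Delta}{\kappa}<0.48 .
\]
The remaining terms contribute at most
\[
\sum_{l\ge0}d_l\le\frac34\left(\frac15+\frac16+\frac18+\frac1{12}+\frac1{20}+\sum_{l\ge5}2^{-l}\right)<0.52 .
\]
Again the total is at most one.

\subsection{Proof of Proposition~\ref{prop:blind}}

Consider all data sets in which every entry has either $Q_j=x$ or $P_j=1$, and in which entries of the first kind occur only in the $K$ given blocks. Suppose that the procedure rejects something on one of them. Choose such a data set with the fewest entries of the first kind.

By self-consistency no $p$-value equal to one is rejected, and $|\cR|\ge x>K$. Two rejected hypotheses $i$ and $j$ must therefore share a block. After we set the $p$-values in $\X^i$ to one, $i$ is still rejected, by neighbor-blindness. The new data set has fewer entries of the first kind, which is a contradiction.

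\subsection{Proof of Theorem~\ref{thm:fdr}}

Fix $i\in\nulls$. By Lemma~\ref{lem:envelope}(a), it suffices to show that $\EE{W(Q_i)}\le\alpha/m$.

Let $F^{-1}$ be the quantile function of $P_i$. Super-uniformity gives $F^{-1}(t)\ge t$. Write $\mathbb E_t$ for expectation conditional on $P_i=F^{-1}(t)$, under which $U$ is still independent of $P^{-\X^i}$. Using the monotonicity of $W$ and then Lemma~\ref{lem:envelope}(b),
\[
\EE{W(Q_i)}\le\int_0^1\mathbb E_t[W(mt/\alpha)]\,dt\le\int_0^1\mathbb E_t[G(mt/\alpha,x^-)]\,dt .
\]

For fixed $U$, the threshold $x^-$ is a coordinate-wise non-increasing function of $P^{-\X^i}$. By \eqref{eqn:cond}, its law under $\mathbb E_t$ is stochastically non-increasing in $t$. Thus its $v$-quantile $\xi_t(v)\ge1/\kappa$ is non-increasing in $t$ for each $v\in(0,1)$. The last integral equals
\[
\int_0^1\!\!\int_0^1G(mt/\alpha,\xi_t(v))\,dt\,dv=\frac\alpha m\int_0^1\!\!\int_0^{m/\alpha}G(q,\xi_{\alpha q/m}(v))\,dq\,dv\le\frac\alpha m .
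\]
The inequality is Lemma~\ref{lem:budget}, applied to $X(q)=\xi_{\alpha q/m}(v)$ extended by the value $1/\kappa$ for $q\ge m/\alpha$.

\subsection{Proof of Theorem~\ref{thm:approx}}

Fix $i\in\nulls$, and let $\bar W(q;y)=\mathbb E_U[W(q)]$ when $P^{-\X^i}=y$. Lemma~\ref{lem:envelope}(b), together with Lemma~\ref{lem:budget} for constant functions, gives $\int_0^\infty\bar W(q;y)\,dq\le1$ for every $y$. By \eqref{eqn:approx} and Lemma~\ref{lem:envelope}(a),
\[
\EE{W(Q_i)}\le\EE{\int\bar W(Q_i;y)\,\nu_i(dy)}+\eta\,\EE{\frac{\One{Q_i\le m}}{1\vee Q_i}} .
\]
For any non-increasing $\psi\ge0$, super-uniformity gives $\EE{\psi(Q_i)}\le(\alpha/m)\int_0^\infty\psi$. The two terms are therefore at most $\alpha/m$ and $\eta(1+\log m)\alpha/m$. Summing over $i\in\nulls$ completes the proof.

\subsection{Proof of Theorem~\ref{thm:lower}}

\paragraph{Part (a).} Suppose that a procedure has the stated property. We place a prior on block-independent distributions and show that the average FDR exceeds $\alpha$. Let $n\ge\max\{14400b,r_0\}$, to be fixed later, and put
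\[
\sigma=\sqrt{bn},\qquad\theta=60\sigma/n\le1/2 .
\]
Throughout, $m$ is large compared with $n$.

\emph{Step 1: the prior.} Reserve $\lceil140\sigma/b\rceil$ full blocks, along with the incomplete block if there is one. Among the reserved hypotheses, $s\le140\sigma$ are non-null with $P=0$, and the rest are null with $P=1$. The integer $s$ is chosen in Step 4. Let $K$ be the number of remaining blocks, and define
\[
\rho=\frac{3n}{K-1},\qquad\lambda=(1-\rho)\frac{\alpha b(K-1)}m\le\frac12,\qquad
u(x)=\begin{cases}1,&0<x\le n,\\1-\theta,&n<x\le3n,\\\lambda,&3n<x\le m.\end{cases}
\]
Let $k(x)=1$ for $x\le n$ and $k(x)=b$ for $x>n$. We say that a block \emph{fires at $x$} if $k(x)$ uniformly chosen members have $Q=x$ and the others have $P=1$. In a block that does not fire, every $p$-value is one. The prior treats the $K$ blocks independently, as follows.
\begin{itemize}
\item With probability $1-\rho$ the block is \emph{null}. All its hypotheses are null, and it fires at a location with sub-probability density $\alpha b/(mk(x))$ on $(0,m]$. Each member then has density $\alpha/m$ on $(0,m]$ and is super-uniform.
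\item With probability $\rho$ the block is \emph{planted}. The prior itself draws an outcome, with firing sub-density $(u(x)-\lambda)/(3nk(x))$, and the $p$-values are frozen at that outcome. Members with $Q=x$ are non-null, and the others are null.
\end{itemize}
The first density has mass at most one when $m\ge bn$, and the second always does. Every draw from the prior is a distribution with independent blocks and super-uniform nulls.

Averaged over the prior, a block fires with density $u(x)/((K-1)k(x))$, of which $\lambda/((K-1)k(x))$ comes from null blocks. Given all the data, a hypothesis with $Q=x\in(0,m]$ is therefore null with probability $\lambda/u(x)$. This probability is zero at $P=0$ and one at $P=1$, so it is a non-decreasing function of the $p$-value.

\emph{Step 2: reduction to the step-up rule.} Let $R^*$ and $V^*$ be the numbers of rejections and false rejections of the step-up rule with critical ranks $\beta_0$. Given the data, the expected FDP of a rejection set is the average of the posterior null probabilities over that set. By Step 1, enlarging a non-empty set of the form $\{j:Q_j\le x\}$ cannot decrease this average. Hence the prior-averaged FDR of our procedure satisfies
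\[
\overline{\fdr}\ge\EE{V^*f(R^*)},\qquad f(r)=\frac{\One{r\ge r_0}(1-c\sqrt{\Delta/r})_+}{r},\quad f(0)=0 .
\]

\emph{Step 3: leaving out one block.} Let $N'(x)$ count the values $Q_j\le x$ in $K-1$ of the unreserved blocks. Its law does not depend on $s$, and
\begin{equation}
\label{eqn:moments}
\EE{N'(x)}=\int_0^xu,\qquad\mathrm{Var}(N'(x))\le k(x)\,\EE{N'(x)} .
\end{equation}
For integers $j\ge1$ define
\[
R(j)=\max\{r\ge0:N'(\beta_0(r))+j\ge r\},\qquad X(j)=\beta_0(R(j)) .
\]
The maximum is the same over real and over integer $r$, and it is non-decreasing in $j$.

Suppose that the remaining block fires at $x$. Then $R^*\le R(s+k(x))$. The $k(x)$ firing members are rejected by the step-up rule exactly when $x\le X(s+k(x))$, and in that case $R^*=R(s+k(x))$. Integrating over the location of each null block gives
\[
\EE{V^*f(R^*)}=\alpha\pi\,\EE{(X(s+1)\wedge n)f(R(s+1))+(X(s+b)-n)_+f(R(s+b))},
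\]
where $\pi=(1-\rho)Kb/m$. For fixed $n$, $\pi\to1$ as $m\to\infty$, and $\pi$ does not depend on $\alpha$.

Let $\varphi(x)=\min\{1,n/x\}$ with $\varphi(0)=1$, and let $\Phi(j)=\EE{\varphi(X(j))}$. We have $x\wedge n=x\varphi(x)$ and $(x-n)_+=x(1-\varphi(x))$. We also have $\beta_0(r)f(r)\ge1-e(r)$, where $e(r)=\One{r<r_0}+2c\sqrt{\Delta/r}$ is non-increasing. With $j_0=\lceil\sigma\rceil$, it follows that for $s\ge j_0-1$,
\begin{equation}
\label{eqn:master}
\overline{\fdr}\ge\alpha\pi\Big(1+\Phi(s+1)-\Phi(s+1+\Delta)-2\,\EE{e(R(j_0))}\Big).
\end{equation}

\emph{Step 4: the effect of a conflict set.} We first show that $\Phi(j_0)\ge0.65$. If $X(j_0)\ge3n/2$, then $N'(x)+2\sigma\ge x$ for some $x\ge3n/2$. By \eqref{eqn:moments} and Chebyshev's inequality, $N'(n)>n+10\sigma$ has probability at most $0.01$. Outside that event, since $\theta(x-n)/2\ge15\sigma$,
\[
Z(x):=N'(x)-N'(n)\ge x-n-12\sigma\ge(1-\theta/2)(x-n).
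\]
As $\EE{Z(x)}\le(1-\theta)(x-n)$, this forces $Z(x)/\EE{Z(x)}\ge1+\theta/2$.

The variable $Z(x)/b$ counts i.i.d.\ locations in $(n,x]$. By the standard martingale property of empirical distribution functions, $Z(x)/\EE{Z(x)}$ is a martingale as $x$ decreases. At $x=3n/2$ its variance is at most $b/\EE{Z(3n/2)}\le4b/n$. Kolmogorov's maximal inequality bounds the probability that it reaches $1+\theta/2$ on $[3n/2,m]$ by $16b/(n\theta^2)<0.01$. Therefore $\Phi(j_0)\ge\frac23\cdot0.98\ge0.65$.

Next we show that $\Phi(j)\le0.35$ for $j\ge139\sigma$. Let $y$ solve $\beta_0(y)=3n$. Then $y\le4n$, and so $y=3n+c\sqrt{\Delta y}\le3n+\sigma$. The count $N'(3n)$ has mean $3n-120\sigma$ and variance at most $3\sigma^2$. It is thus at least $3n-138\sigma$ with probability at least $0.99$. On that event $R(j)\ge y$ and $X(j)\ge3n$. Hence $\Phi(j)\le\frac13+0.01\le0.35$.

Let $J=\lceil139\sigma/\Delta\rceil\le140\sigma/\Delta$, and consider $s=j_0-1+t\Delta$ for $t=0,\dots,J-1$. All of these values are at most $140\sigma$. The differences $\Phi(s+1)-\Phi(s+1+\Delta)$ telescope to at least $0.3$. Since $b\le2\Delta$, one of these values of $s$ satisfies
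\begin{equation}
\label{eqn:gap}
\Phi(s+1)-\Phi(s+1+\Delta)\ge\frac{0.3\Delta}{140\sigma}\ge0.0015\sqrt{\Delta/n}.
\end{equation}

\emph{Step 5: the effect of the margin.} Let $0<y\le n$. If $R(j_0)<y$, then $N'(\beta_0(y))<y-\sigma\le\beta_0(y)-\sigma/2$. By \eqref{eqn:moments} and Chebyshev's inequality,
\[
\PP{R(j_0)<y}\le4y/\sigma^2\le2y/n .
\]
It follows that $\EE{R(j_0)^{-1/2}}\le n^{-1/2}+\int_{n^{-1/2}}^\infty2\,dv/(nv^2)=3n^{-1/2}$, and so
\[
\EE{e(R(j_0))}\le2r_0/n+6c\sqrt{\Delta/n}.
\]
Substituting this bound and \eqref{eqn:gap} into \eqref{eqn:master}, with $c=10^{-4}$, yields
\[
\overline{\fdr}\ge\alpha\pi\left(1+0.0003\sqrt{\Delta/n}-4r_0/n\right).
\]
Fix $n$ so that the bracket exceeds one. Then $\overline{\fdr}>\alpha$ for all $m\ge m_1(\Delta,r_0)$. Some draw from the prior therefore has FDR above $\alpha$, and the procedure is not valid.

\paragraph{Part (b).} Let every hypothesis be null. In each full block independently, select one of $b$ disjoint events, or none. The $r$-th event has probability $3\alpha b/(m\Hn_br)$, and it gives $r$ uniformly chosen members the value $Q=3r/\Hn_b$. All other $p$-values equal one.

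The total probability in a block is $3\alpha b/m\le3/4$. Each $p$-value has mass $3\alpha/(m\Hn_b)$ at each of the points $3\alpha r/(m\Hn_b)$, so it is super-uniform. Whenever an event occurs, the procedure must make a false rejection. Since $b\lfloor m/b\rfloor\ge2m/3$,
\[
\fdr\ge1-(1-3\alpha b/m)^{\lfloor m/b\rfloor}\ge1-e^{-2\alpha}>\alpha .
\]

\end{document}
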